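# A short proof of local well-posedness for compressible MHD with viscosity proportional to the density and far-field vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Luo and Zhong proved local existence and uniqueness of regular solutions to the three-dimensional compressible MHD equations in an exterior domain, with viscosities proportional to the density and vacuum at infinity. We give a short proof. We factor one smooth, time-independent profile out of both the density and the magnetic field. This removes the vacuum and leaves the boundary conditions unchanged. The new system is solved by a product inequality and the contraction principle. The same proof applies under weaker hypotheses.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be the exterior of a smooth bounded domain, with outward unit normal $n$. We also allow $\Omega=\mathbb R^3$, in which case the boundary conditions are void. Consider

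$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
\rho(u_t+u\cdot\nabla u)+\nabla(A\rho^\gamma)=\operatorname{div}(\rho\,Q(u))+\operatorname{curl}H\times H,\\
H_t-\eta\Delta H=\operatorname{curl}(u\times H),\qquad \operatorname{div}H=0,
\end{cases}\tag{1.1}
$$

where $Q(u)=\alpha(\nabla u+\nabla u^{T})+\beta(\operatorname{div}u)I$. The constants satisfy $A,\alpha,\eta>0$, $2\alpha+3\beta\ge0$ and $\gamma>1$. On $\partial\Omega$ we impose

$$u\cdot n=0,\qquad \operatorname{curl}u\times n=-Ku,\tag{1.2}$$

$$H\cdot n=0,\qquad \operatorname{curl}H\times n=0.\tag{1.3}$$

Here $K$ is a smooth field of symmetric maps of the tangent planes, with no sign condition. Navier's slip condition with smooth friction coefficient $\vartheta$ is the case $K=\vartheta I-2W$, where $Wv=(v\cdot\nabla)n$.

**Notation.** We write $\|\cdot\|_k$ for the norm of $H^k=H^k(\Omega)$ and $(\cdot,\cdot)$ for the $L^2$ inner product. For a Banach space $Y$, the symbols $CY$, $C^1Y$ and $L^qY$ denote the usual spaces of $Y$-valued functions on $[0,T]$. The space $C_b^\infty$ consists of the smooth functions of $x$ that are bounded together with all their derivatives. A vector field $v$ is *tangent* if $v\cdot n=0$ on $\partial\Omega$, and *normal* if $v\times n=0$ there. Put $r_0=(\gamma-1)/2$ and

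$$\mathcal E=\{z\in CH^3\cap L^2H^4:\ z_t\in CH^1\cap L^2H^2\}.$$

Following [1], a *regular solution* satisfies (1.1)–(1.3) almost everywhere, takes the initial data, and has

$$\rho\ge0,\qquad \rho^{r_0}\in CH^3\cap C^1H^2,\qquad u,H\in\mathcal E.$$

In particular $(\rho,u,H)\to0$ as $|x|\to\infty$. The definition in [1] also prescribes an equation on the set $\{\rho=0\}$. We shall see that this set is empty.

**Theorem 1.** *Fix $p\ge\frac12$, and assume the following.*

* **(A1)** *$\rho_0>0$, $\ \rho_0^{r_0},u_0,H_0\in H^3$, and $\rho_0^{-p}H_0\in H^2$.*
* **(A2)** *$\nabla\log\rho_0\in L^6$ and $\nabla^2\log\rho_0\in H^1$.*
* **(A3)** *$\operatorname{div}H_0=0$, the data satisfy (1.2)–(1.3), and the initial acceleration*
$$u_1=-u_0\cdot\nabla u_0+\rho_0^{-1}\big(\operatorname{div}(\rho_0Q(u_0))-\nabla(A\rho_0^\gamma)+\operatorname{curl}H_0\times H_0\big)$$
*is tangent.*

*Then for some $T>0$ there is a unique regular solution on $[0,T]$ with data $(\rho_0,u_0,H_0)$. Moreover:*

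1. *$\rho^r\in CH^3\cap C^1H^2$ for every $r\ge r_0$. In particular, $\rho\in CH^3$ if $1<\gamma\le3$.*
2. *$\rho>0$ and $\log(\rho/\rho_0)\in CH^3\cap C^1H^2$.*
3. *$J=\rho^{-p}H$ belongs to $CH^2\cap L^2H^3$, with $J_t\in CL^2\cap L^2H^1$. Also $u_{tt},H_{tt}\in L^2L^2$.*

### Previous results

The main theorem of Liu, Luo and Zhong [1, Theorem 1.2] is existence and uniqueness for $p=1$, together with $\rho\in CH^3$ when $1<\gamma\le5/3$ or $\gamma=2,3$. Condition (A2) is their hypothesis $\nabla\rho_0/\rho_0\in D^1\cap D^2$. They assume compatibility with the boundary conditions without writing it out. Every part of (A3) is necessary for a regular solution to exist, the last because $u\in C^1H^1$ is tangent. So (A3) adds no restriction.

Without a magnetic field, the Cauchy problem was treated by Li, Pan and Zhu [2] in two dimensions and by Zhu [3] in three. Later work in exterior domains concerns viscosities proportional to $\rho^\delta$ with $0<\delta<1$: see Liu and Zhong [4] and Li, Lü and Yuan [5] for Navier–Stokes, and Li, Lü and Yuan [6] for MHD. To my knowledge, [1] contains the only previous proof for (1.1)–(1.3).

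That proof uses the five unknowns $\rho^{r_0}$, $\psi=\nabla\log\rho$, $u$, $H$ and $J=H/\rho$. It derives a hierarchy of energy estimates for linearized problems with density bounded below, removes the lower bound by compactness, and then iterates. A principal difficulty is the solution-dependent boundary condition $\operatorname{curl}J\times n=-(\psi\cdot n)J$, which needs its own boundary and elliptic estimates. The same kind of condition appears in [6].

### What is new

We substitute

$$\rho=e^{\ell+s},\qquad H=e^{p\ell}b,$$

where $\ell=\ell(x)$ is a smoothed version of $\log\rho_0$ that vanishes near $\partial\Omega$. This has three effects.

* The unknowns $(s,u,b)$ lie in ordinary Sobolev spaces and solve a nondegenerate system with coefficients in $C_b^\infty$. No approximation of the vacuum is needed, and there are no redundant unknowns to reconcile.
* The field $b$ satisfies the original boundary conditions (1.3). No boundary integral appears in the nonlinear estimates.
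* The hierarchy of energy estimates is replaced by the single product inequality (4.1).

Besides basic Sobolev space and spectral theory, we quote two classical linear results, both stated in Section 3. They are solvability of the transport equation and regularity for coercive elliptic systems. No result of [1]–[6] is used.

The proof also gives more than [1]. It allows the weaker hypothesis $H_0/\sqrt{\rho_0}\in H^2$, it gives $\rho\in CH^3$ for all $1<\gamma\le3$, and it covers exponentially decaying densities (Remark 5).

Several ideas are borrowed. Dividing the momentum equation by $\rho$ comes from [2, 3], and weighting the magnetic field comes from [1]. A remark in [6] proposes halving the power of the weight for the Cauchy problem with $\delta<1$. Conjugation by an exponential weight [7] and contraction in a low norm on a ball of a high norm [8] are standard devices.

## 2. Removing the vacuum

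**Lemma 2.** *Under (A2) we can write*

$$\log\rho_0=\ell+s_0,\qquad s_0\in H^3,\quad \nabla\ell\in C_b^\infty,\quad \ell=0\text{ near }\partial\Omega.\tag{2.1}$$

*Proof.* By (A2) and Poincaré's inequality, $\log\rho_0\in H^3(\Omega\cap B)$ for every large ball $B$. Choose $\chi\in C^\infty(\mathbb R^3)$ equal to $0$ within distance $2$ of $\mathbb R^3\setminus\Omega$ and equal to $1$ for large $|x|$. Then $h=\chi\log\rho_0$, extended by zero, satisfies $\nabla h\in L^6(\mathbb R^3)$ and $\nabla^2h\in H^1(\mathbb R^3)$.

Let $\omega\ge0$ be an even mollifier supported in the unit ball, and set $\ell=\omega*h$. Then $\ell$ vanishes near $\partial\Omega$, and $\nabla^{k+1}\ell=\nabla^k\omega*\nabla h$ is bounded for each $k\geq0$ by Hölder's inequality. Since $\omega$ is even, Taylor's formula gives

$$\ell(x)-h(x)=\int\omega(y)\int_0^1(1-\tau)\,y^T\nabla^2h(x-\tau y)\,y\,d\tau\,dy.$$

Hence $\|\ell-h\|_{L^2}\le\|\nabla^2h\|_{L^2}$. Also $\|\nabla^3(\ell-h)\|_{L^2}\le2\|\nabla^3h\|_{L^2}$, so $h-\ell\in H^3(\mathbb R^3)$. Take $s_0=(1-\chi)\log\rho_0+h-\ell$. ∎

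We use the embedding $H^2\subset L^\infty$ and the standard product estimate

$$\|fg\|_k\le C\|f\|_{\max(k,2)}\|g\|_k,\qquad 0\le k\le3.\tag{2.2}$$

Thus $H^2$ and $H^3$ are Banach algebras, and $s\mapsto e^s-1$ is an analytic map on each.

We have $e^{r_0\ell}=\rho_0^{r_0}e^{-r_0s_0}\in L^2\cap L^\infty$ and $|\nabla^ke^{r\ell}|\le C_{k,r}e^{r\ell}$. Therefore

$$e^{r\ell}\in C_b^\infty\quad(r\ge0),\qquad e^{r\ell}\in H^3\quad(r\ge r_0).\tag{2.3}$$

Define the coefficients

$$a=\nabla\ell\in C_b^\infty,\qquad c_1=A\gamma e^{(\gamma-1)\ell}\in C_b^\infty\cap H^3,\qquad c_2=e^{(2p-1)\ell}\in C_b^\infty.$$

With $\nu=2\alpha+\beta>0$, define the operators

$$Lu=-\operatorname{div}Q(u)=\alpha\operatorname{curl}\operatorname{curl}u-\nu\nabla\operatorname{div}u,\qquad Mb=-\eta\Delta b.$$

Their domains $D(L)$ and $D(M)$ consist of the $H^2$ fields satisfying (1.2) and (1.3) respectively, and carry the $H^2$ norm.

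Substitute $\rho=e^{\ell+s}$ and $H=e^{p\ell}b$. Divide the three evolution equations in (1.1) by $\rho$, $\rho$ and $e^{p\ell}$. They become

$$s_t+u\cdot\nabla s=-a\cdot u-\operatorname{div}u,\tag{2.4}$$

$$u_t+Lu=F(s,u,b),\tag{2.5}$$

$$b_t+Mb=G(u)b,\tag{2.6}$$

where

$$
\begin{aligned}
F(s,u,b)&=-u\cdot\nabla u+\big(Q(u)-c_1e^{(\gamma-1)s}I\big)(a+\nabla s)+c_2e^{-s}(\operatorname{curl}b+pa\times b)\times b,\\
G(u)b&=\operatorname{curl}(u\times b)+pa\times(u\times b)+2\eta p\,a\cdot\nabla b+\eta\,(p\operatorname{div}a+p^2|a|^2)\,b.
\end{aligned}
$$

Since $b=H$ near $\partial\Omega$, the boundary conditions are unchanged. By (A1), (A3) and (2.2),

$$b_0:=e^{-p\ell}H_0=e^{ps_0}\rho_0^{-p}H_0\in D(M),\qquad f_0:=F(s_0,u_0,b_0)\in H^1,$$

and $f_0-Lu_0=u_1$ is tangent. The constraint $\operatorname{div}H=0$ will be recovered at the end.

## 3. Linear facts

From now on $0<T\le1$, and no constant depends on $T$. For a time-dependent function $f$, put

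$$[f]=\big(\|f\|_2^2+\|f_t\|_0^2\big)^{1/2}.$$

This is a function of $t$. Let $X$ be the Hilbert space

$$X=\{f\in L^2H^2: f_t\in L^2L^2\},\qquad \|f\|_X^2=\int_0^T[f]^2\,dt.$$

Fix a Sobolev extension operator $f\mapsto\tilde f$ from $\Omega$ to $\mathbb R^3$. The identity $\frac{d}{dt}\|\tilde f\|^2_{H^1}=2(\tilde f_t,(1-\Delta)\tilde f)$ on $\mathbb R^3$ gives the usual embedding $X\subset CH^1$, with

$$\|f\|_{CH^1}\le C\big(\|f(0)\|_1+\|f\|_X\big).\tag{3.1}$$

We also note that

$$\text{if }E\in H^2\text{ is normal, then }\operatorname{curl}E\text{ is tangent.}\tag{3.2}$$

Indeed, for all $\varphi\in C_c^\infty(\mathbb R^3)$,

$$\int_{\partial\Omega}\varphi\operatorname{curl}E\cdot n=\int_\Omega\operatorname{curl}E\cdot\nabla\varphi=\int_{\partial\Omega}(n\times E)\cdot\nabla\varphi=0.$$

### Transport

Let $u\in CH^3$ be tangent. Consider the equation $s_t+u\cdot\nabla s=g$ and the estimate

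$$\|s\|_{CH^k}\le Ce^{C\|u\|_{L^1H^3}}\big(\|s(0)\|_k+\|g\|_{L^1H^k}\big).\tag{3.3}$$

On $\mathbb R^3$, the following is classical [9, Theorems 3.14 and 3.19]: for $s(0)\in H^3$ and $g\in L^1H^3\cap CH^2$, there is a solution $s\in CH^3\cap C^1H^2$ satisfying (3.3) with $k=3$. Extending $u$, $g$ and $s(0)$ and then restricting gives the same statement on $\Omega$.

Every solution in $CH^3\cap C^1H^2$ on $\Omega$ satisfies (3.3) with $k=1$, and so is unique. Indeed, since $u$ is tangent, integration by parts gives

$$\frac{d}{dt}\|s\|_1^2\le C\|\nabla u\|_{L^\infty}\|s\|_1^2+2\|g\|_1\|s\|_1.$$

### The elliptic operators

The rest of this section uses only $\alpha,\nu>0$. It therefore also covers $M$, which is the case $\alpha=\nu=\eta$, $K=0$.

Let $V$ be the space of tangent $H^1$ fields. On $V$ consider the symmetric form

$$\mathfrak a(v,z)=\alpha(\operatorname{curl}v,\operatorname{curl}z)+\nu(\operatorname{div}v,\operatorname{div}z)+\alpha\int_{\partial\Omega}Kv\cdot z.$$

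For $v\in V$, integration by parts and the trace inequality give

$$\|\operatorname{curl}v\|_0^2+\|\operatorname{div}v\|_0^2=\|\nabla v\|_0^2+\int_{\partial\Omega}Wv\cdot v,\qquad \int_{\partial\Omega}|v|^2\le C\|v\|_0\|v\|_1.$$

So the form is coercive: $\mathfrak a(v,v)+\kappa\|v\|_0^2\ge c\|v\|_1^2$ for some $\kappa,c>0$.

The classical regularity theorem for coercive systems with smooth coefficients now applies (see [10, Chapter 3]). It states that if $v\in V$, $g\in H^k$ with $k\ge0$, and $\mathfrak a(v,z)=(g,z)$ for all $z\in V$, then

$$v\in H^{k+2},\qquad \|v\|_{k+2}\le C_k\big(\|g\|_k+\|v\|_1\big).\tag{3.4}$$

On bounded parts of $\Omega$ this is Nirenberg's difference quotient argument: in a frame containing $n$, the constraint defining $V$ is a Dirichlet condition on one component. Outside a ball it follows from a cutoff and the Fourier transform, because $L$ is elliptic with constant coefficients.

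By (3.4) and Green's formula, the self-adjoint operator associated with $\mathfrak a$ is $L$ with domain $D(L)$. Put $\Lambda=(L+\kappa)^{1/2}$. Then $D(\Lambda)=V$ and $D(\Lambda^2)=D(L)$. By coercivity and (3.4), $\|\Lambda^jv\|_0$ is equivalent to $\|v\|_j$ on $D(\Lambda^j)$ for $j=0,1,2,3$.

### The parabolic problem

**Lemma 3.** *Consider $z_t+Lz=f$, $z(0)=z_0$.*

*(a) Let $j\in\{0,1\}$, $z_0\in D(\Lambda^{j+1})$ and $f\in L^2D(\Lambda^j)$. There is a unique solution $z\in X\cap L^2D(L)$. It belongs to $CD(\Lambda^{j+1})$, and*

$$\|z\|_{CH^{j+1}}+\|z\|_{L^2H^{j+2}}+\|z_t\|_{L^2H^j}\le C\big(\|z_0\|_{j+1}+\|f\|_{L^2H^j}\big).$$

*(b) If $z_0\in D(L)\cap H^3$, $f\in X$, and $f(0)-Lz_0$ is tangent, then $z\in\mathcal E$ and*

$$\|z\|_{CH^3}+\|z\|_{L^2H^4}+\|z_t\|_{CH^1}+\|z_t\|_X\le C\big(\|z_0\|_3+\|f(0)\|_1+\|f\|_X\big).$$

*Proof.* (a) With $y=e^{-\kappa t}z$ and $g=e^{-\kappa t}f$, the equation is $y_t+\Lambda^2y=g$. Project the data onto the spectral subspace $\{\Lambda\le m\}$. There the equation is an ODE with a bounded operator. Applying $\Lambda^j$ and taking squared norms gives

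$$\|\Lambda^jy_t\|_0^2+\frac{d}{dt}\|\Lambda^{j+1}y\|_0^2+\|\Lambda^{j+2}y\|_0^2=\|\Lambda^jg\|_0^2.$$

Integration in time gives the estimate. Applied to differences, the estimate shows that the projected solutions converge in the stated norms as $m\to\infty$. Uniqueness holds because $\frac d{dt}\|y\|_0^2=-2\|\Lambda y\|_0^2$ when $g=0$.

(b) Use (a) with $j=0$ to solve $y_t+Ly=f_t$ with $y(0)=f(0)-Lz_0\in V$. Integrating this equation in time shows that $z_0+\int_0^ty$ solves the original problem. Hence $z_t=y$, and (a) bounds $z_t$ in $CH^1\cap X$. By (3.1), $Lz=f-y$ is then bounded in $CH^1\cap L^2H^2$. Apply (3.4) with $k=1,2$. ∎

## 4. The nonlinear estimate

From (2.2) and $(fg)_t=f_tg+fg_t$ we get

$$[fg]\le C[f][g].\tag{4.1}$$

Summing the exponential series gives $[e^gf]\le e^{C[g]}[f]$. Clearly also $[cf]\le C[f]$ for each fixed $c\in C_b^\infty$.

For $u\in\mathcal E$, put

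$$\|u\|_*=\sup_{[0,T]}[u]+\|\nabla u\|_X+\|u\|_{L^1H^4}.$$

**Proposition 4.** *Fix $s_0\in H^3$, $b_0\in D(M)$ and $N\ge1$. There are $T_N,C_N>0$ with the following property. Let $T\le T_N$, and let $u\in\mathcal E$ be tangent with $\|u\|_*\le N$. Then (2.4) and (2.6), with data $s_0$ and $b_0$, have unique solutions*

$$s\in CH^3\cap C^1H^2,\qquad b\in CD(M)\cap C^1L^2.$$

*Moreover $\nabla b\in X$, and $\mathcal F(u):=F(s,u,b)$ satisfies*

$$\|\mathcal F(u)\|_X\le C_N.\tag{4.2}$$

*If $u'$ is another such field and $u'(0)=u(0)$, then*

$$\|\mathcal F(u)-\mathcal F(u')\|_{L^2L^2}\le C_N\sqrt T\,\|u-u'\|_X.\tag{4.3}$$

*Proof.* Constants may depend on $N$, $\|s_0\|_3$ and $\|b_0\|_2$.

*The function $s$.* The right side of (2.4) lies in $CH^2$ and is bounded by $C$ in $L^1H^3$. So $s$ exists, and $\|s\|_{CH^3}\le C$ by (3.3). Since $\|u\|_{CH^2}\le N$, the equation gives $\|s_t\|_{CH^1}\le C$.

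*The field $b$.* By (2.2),

$$\|G(u)z\|_k\le C\|z\|_{k+1},\qquad k=0,1.\tag{4.4}$$

If $z\in D(M)$, then $u$ and $z$ are tangent, so $u\times z$ is normal. Since $a$ vanishes near $\partial\Omega$, (3.2) shows that $G(u)z\in V$.

Lemma 3(a) with $j=1$ therefore defines a map $z\mapsto b$ of $CD(M)$ into itself by

$$b_t+Mb=G(u)z,\qquad b(0)=b_0.$$

By (4.4),

$$\|b\|_{CH^2}+\|\nabla b\|_X\le C\big(\|b_0\|_2+\sqrt T\|z\|_{CH^2}\big),$$

and the map has Lipschitz constant at most $C\sqrt T$. For small $T_N$ it has a unique fixed point, with $\|b\|_{CH^2}+\|\nabla b\|_X\le C$. Equation (2.6) then gives $b_t\in CL^2$ and $\|b_t\|_{CL^2}\le C$.

*Proof of (4.2).* Put $w=(s,\nabla s,u,b)$. We have shown that

$$\sup_{[0,T]}[w]+\|\nabla u\|_X+\|\nabla b\|_X\le C.\tag{4.5}$$

Each term of $F$ contains at most one factor $\nabla u$ or $\nabla b$, and $[c_1]=\|c_1\|_2<\infty$. So (4.1) gives

$$[F(s,u,b)]\le C\big(1+[\nabla u]+[\nabla b]\big).$$

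Squaring and integrating in time proves (4.2).

*Proof of (4.3).* Let $s',b'$ correspond to $u'$. Write $\bar u=u-u'$, and similarly for the other quantities. Put $d=\|\bar u\|_X$. Since $\bar u(0)=0$, integration in time and (3.1) give

$$\|\bar u\|_{CL^2}\le\sqrt T\,d,\qquad \|\bar u\|_{CH^1}\le Cd.$$

The differences $\bar s$ and $\bar b$ vanish at $t=0$ and solve

$$
\begin{aligned}
\bar s_t+u\cdot\nabla\bar s&=-\bar u\cdot(a+\nabla s')-\operatorname{div}\bar u,\\
\bar b_t+M\bar b&=G(u)\bar b+\operatorname{curl}(\bar u\times b')+pa\times(\bar u\times b').
\end{aligned}
$$

Apply (3.3) with $k=1$ to the first equation and Lemma 3(a) with $j=0$ to the second. Using (2.2) and (4.4), we obtain

$$\|\bar s\|_{CH^1}\le C\|\bar u\|_{L^1H^2}\le C\sqrt T\,d,\qquad \|\bar b\|_{CH^1}\le C\sqrt T\big(\|\bar b\|_{CH^1}+\|\bar u\|_{CH^1}\big).$$

After decreasing $T_N$, it follows that $\|\bar b\|_{CH^1}+\|\bar w\|_{CL^2}\le C\sqrt T\,d$.

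Now $F$ is affine in $(\nabla u,\nabla b)$. Its coefficients are bounded and Lipschitz on bounded sets of values of $w$, uniformly in $x$. By (4.5), $|w|,|w'|\le C$. Hence, pointwise,

$$|\bar F|\le C\big(|\nabla\bar u|+|\nabla\bar b|\big)+C\big(1+|\nabla u|+|\nabla b|\big)|\bar w|.$$

By (4.5) again, $\nabla u$ and $\nabla b$ are bounded in $L^2L^\infty$. Therefore

$$\|\bar F\|_{L^2L^2}\le C\sqrt T\big(\|\bar u\|_{CH^1}+\|\bar b\|_{CH^1}\big)+C\|\bar w\|_{CL^2}\le C\sqrt T\,d.$$

This is (4.3). ∎

## 5. Proof of Theorem 1

### The fixed point

Put $N=\|u_0\|_2+\|u_1\|_0+1$ and

$$\mathcal B=\{f\in X:\ f(0)=f_0,\ \|f\|_X\le R\}.$$

Fix $R\ge C_N$ so large that $\mathcal B$ contains $(e^{t\Delta}\tilde f_0)|_\Omega$ for every $T\le1$. This is possible because $f_0\in H^1$.

The set $\mathcal B$ is bounded, closed and convex in the Hilbert space $X$. It is therefore weakly compact, and hence closed in $L^2L^2$. So $\mathcal B$ is a nonempty complete metric space for the $L^2L^2$ distance.

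For $f\in\mathcal B$, let $u=\mathcal Sf$ solve $u_t+Lu=f$, $u(0)=u_0$. Since $f_0-Lu_0=u_1$ is tangent, Lemma 3(b) applies. Using $[u](t)\le[u](0)+\int_0^t[u_t]$ and the Cauchy–Schwarz inequality in time, we get

$$
\begin{aligned}
\|u\|_*&\le[u](0)+C\sqrt T\big(\|u_t\|_X+\|u\|_{CH^3}+\|u_t\|_{CH^1}+\|u\|_{L^2H^4}\big)\\
&\le N-1+C(1+R)\sqrt T.
\end{aligned}
$$

Choose $T\le T_N$ so small that this is at most $N$. Then $\|\mathcal F(u)\|_X\le R$ by (4.2). Also $\mathcal F(u)(0)=f_0$, because $F:H^3\times H^3\times H^2\to H^1$ is continuous. Thus $\mathcal F\circ\mathcal S$ maps $\mathcal B$ into itself.

By (4.3) and Lemma 3(a) with $j=0$,

$$\|\mathcal F(\mathcal Sf)-\mathcal F(\mathcal Sf')\|_{L^2L^2}\le C\sqrt T\,\|f-f'\|_{L^2L^2}.$$

For small $T$ the map is a contraction. Its fixed point gives a solution $(s,u,b)$ of (2.4)–(2.6) with the required initial and boundary conditions. Here $u\in\mathcal E$, $u_{tt}\in L^2L^2$, and $s,b$ are as in Proposition 4.

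### Return to the original variables

Set $\rho=e^{\ell+s}>0$ and $H=e^{p\ell}b$. The three evolution equations in (1.1) hold, as do the initial and boundary conditions. The assertions about $\rho$ and $J$ follow from (2.2), (2.3) and the formulas

$$\rho^r=e^{r\ell}e^{rs},\qquad \log(\rho/\rho_0)=s-s_0,\qquad J=e^{-ps}b.$$

Next we prove the regularity of $H$. It solves $H_t+MH=g$ with $g=\operatorname{curl}(u\times e^{p\ell}b)$. By (2.3), (4.1) and (4.5), we have $g\in X$. Put

$$E=u\times H-\eta\operatorname{curl}H.$$

This field is normal by (1.2) and (1.3). Since $\operatorname{div}H_0=0$, we have $g(0)-MH_0=\operatorname{curl}E(0)$, which is tangent by (3.2). Lemma 3(b) now gives $H\in\mathcal E$ and $H_{tt}\in L^2L^2$.

Finally, let $q=\operatorname{div}H$. The induction equation reads $H_t=\eta\nabla q+\operatorname{curl}E$. Both $H_t$ and $\operatorname{curl}E$ are tangent, and $\operatorname{curl}E$ is divergence-free. Hence

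$$\frac12\frac d{dt}\|q\|_0^2=-(H_t,\nabla q)=-\eta\|\nabla q\|_0^2\le0.$$

Since $q(0)=0$, we get $q=0$. Thus $(\rho,u,H)$ is a regular solution with all the stated properties.

### Uniqueness

Let $(\rho',u',H')$ be any regular solution with the same data. We assume neither positivity of $\rho'$ nor a weighted bound on $H'$. Choose $N\ge\max(1,\|u\|_*,\|u'\|_*)$ and shorten the time interval so that Proposition 4 applies. Let $s',b'$ be the functions that it associates with $u'$.

First, $\rho'=e^{\ell+s'}$. The field $u'$ is bounded, continuous, Lipschitz in $x$ and tangent, so its flow maps $\Omega$ onto itself. The function $(\rho')^{r_0}$ is $C^1$ in $(t,x)$, so $\rho'$ is continuous, and is $C^1$ where it is positive. On that set, $\rho'$ and $e^{\ell+s'}$ solve the same continuity equation. Along a trajectory, the quotient $\rho'e^{-\ell-s'}$ is therefore constant for as long as it is positive. It starts at $1$ and is continuous, so it remains $1$.

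Second, $H'=e^{p\ell}b'$. The difference $Z=H'-e^{p\ell}b'$ lies in $X\cap CD(M)$ and solves

$$Z_t+MZ=\operatorname{curl}(u'\times Z),\qquad Z(0)=0.$$

Lemma 3(a) gives $\|Z\|_{CH^1}\le C\sqrt T\|Z\|_{CH^1}$, so $Z=0$ for small $T$.

The momentum equation for $u'$ now reads $u'_t+Lu'=\mathcal F(u')$. By Lemma 3(a) and (4.3),

$$\|u-u'\|_X\le C\sqrt T\,\|u-u'\|_X.$$

So $u=u'$ on a short interval, and there $\rho=\rho'$ and $H=H'$ as well.

This argument can be restarted at any time $t_0$ up to which the two solutions agree, because $s(t_0)\in H^3$ and $b(t_0)\in D(M)$. By continuity, the solutions agree on their whole common interval of existence. ∎

**Remark 5.** Hypothesis (A2) was used only to obtain (2.1). Theorem 1 therefore holds with (2.1) in place of (A2). This admits, for example, $\rho_0=\exp(-\sqrt{1+|x|^2})$, with $\ell=\chi\log\rho_0$. That density is excluded in [1], since $\nabla\log\rho_0\notin L^6$.

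Also, multiplication by $\sqrt{\rho_0}=e^{\ell/2}e^{s_0/2}$ preserves $H^2$. So the hypothesis $H_0/\rho_0\in H^2$ of [1] implies the hypothesis $H_0/\sqrt{\rho_0}\in H^2$ of the case $p=\frac12$.
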